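# A short proof of the Poisson relation on conic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Wunsch's theorem on the singularities of the wave trace of a compact conic manifold, and remove its $\epsilon$-losses. We assume no theorem on propagation through cone points and use no singular pseudodifferential calculus. The two facts needed at a cone point follow from one elementary non-stationary phase lemma. An inclusion–exclusion identity then removes the cone points from the trace.

## 1. Introduction

Let $X$ be a compact $n$-manifold with boundary, with a conic metric $g$. Each component $Y$ of $\partial X$ is metrically a point, which we call a *tip*. As in [W], we use the normal form of [MW, §1]: there are collar coordinates in which

$$g=dx^2+x^2k(x),\tag{1}$$

where $k(x)$ is a family of metrics on $Y$, smooth up to $x=0$. Along a unit speed geodesic, the angular momentum $\eta$ satisfies $|\eta|\le x$ and $\frac{d}{dt}|\eta|^2=O(|\eta|^2)$. So only the radial geodesics $y=\text{const}$ reach the tip.

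A *diffractive geodesic* is a unit speed path that is geodesic in $X^\circ$ and, on reaching a tip along a ray $y\in Y$, leaves along any ray $y'\in Y$. It is *geometric* if, at every such passage, $y$ and $y'$ are joined by a geodesic of length $\pi$ in $(Y,k(0))$. Let DIF (respectively GEO) consist of $0$ and $\pm$ the lengths of closed diffractive (respectively geometric) geodesics.

Let $\Delta\ge0$ be the Friedrichs Laplacian and $\Lambda=\sqrt\Delta$. Let $C^s_*=B^s_{\infty,\infty}$ denote the Hölder–Zygmund spaces.

**Theorem.** *The distribution $\operatorname{Tr}\cos t\Lambda$ is*

1. *locally in $C_*^{-n}$ on $\mathbb R$;*
2. *in $C_*^{-1}$ near every point outside* GEO*;*
3. *smooth near every point outside* DIF*.*

Locally $\mathcal C^{-m-0}=\bigcap_{\epsilon>0}C_*^{-m-\epsilon}$, so this contains the theorem of Wunsch [W]:

$$\operatorname{Tr}\cos t\Lambda\in \mathcal C^{-n-0}(\mathbb R)\cap \mathcal C^{-1-0}(\mathbb R\setminus \mathrm{GEO})\cap \mathcal C^\infty(\mathbb R\setminus \mathrm{DIF}).$$

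For $n=1$ the Theorem follows from Poisson summation, so we assume $n\ge2$.

**Previous work.** The boundaryless case is due to Chazarain [C] and Duistermaat–Guillemin [DG]. Cheeger and Taylor [CT] computed the wave kernel on product cones, and Hillairet [Hl] proved the Poisson relation on flat conic surfaces.

The general proof in [W] has two layers. The first is the propagation theory of Melrose and Wunsch [MW], which uses the edge calculus, an FBI transform and conormality of the diffracted wave. The second expands the trace into long products of propagators and cutoffs, which are sorted into three cases and five subcases.

Later approaches to the first layer use the edge and b-calculi [MVW] or a semiclassical cone calculus [Hz]. Ford and Wunsch [FW] use [MW] and a similar expansion to compute the leading singularity at strictly diffractive orbits, under a nonconjugacy hypothesis.

**What is new.** We replace both layers.

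- Section 3 replaces the case analysis. Only traces with two cutoffs occur, and both cutoffs are supported away from the tips.
- Sections 4–6 replace the propagation theory. We conjugate the propagator by two symmetry groups of the product cone and apply non-stationary phase in the group parameter.
- The proof gives the endpoint space $C^{-1}_*$, which is optimal (Section 7). To my knowledge this is new in the general case.

Besides the geometric statement (1), we use only classical tools. These are finite propagation speed, the Hankel transform (stated in (9)), and microlocal analysis on smooth manifolds [Z]: the symbol and functional calculi, and the theorems of Egorov and Hörmander.

Some ideas have clear antecedents. Dilations and the Laplacian of $Y$ serve as approximate symmetries in [MW], and the Hankel transform is the basis of [CT]. Lemma 2 and its use in Section 5 adapt the multiple commutator method of [JMP] and the minimal velocity estimates of [HSS].

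## 2. Preliminaries

Throughout, $h>0$ is small and $\varphi\in C_c^\infty((\frac12,2))$. We write $\tilde\varphi$ for a real function of the same class that equals $1$ on $\operatorname{supp}\varphi$. Put

$$U(t)=U_\varphi(t)=\varphi(h\Lambda)e^{-it\Lambda},\qquad\text{so that}\qquad U_\varphi(s+t)=U_{\tilde\varphi}(s)U_\varphi(t).$$

Estimates on operators are in operator norm, unless the trace norm $\|\cdot\|_1$ is indicated.

**Counting eigenvalues.** The cone over a coordinate ball in $Y$ is bi-Lipschitz to a Euclidean half-ball. So $X^\circ$ is covered by finitely many open sets bi-Lipschitz to balls or half-balls. Min–max comparison with their Neumann problems gives

$$\operatorname{rank}U(t)=O(h^{-n}).\tag{2}$$

If $K$ has rank $O(h^{-n})$ and $K-K'=O(h^\infty)$, then $\|K\|_1\le\|K'\|_1+O(h^\infty)$, as one sees by projecting onto the range of $K$. We may therefore discard $O(h^\infty)$ errors in trace norm estimates.

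**Reduction.** Suppose that $\operatorname{Tr}U_\varphi(t)=O(h^{-m})$ uniformly on an open interval $I$, for every $\varphi$, where $m\ge0$ is an integer. Decompose the spectrum dyadically, with $h=2^{-j}$. Differentiating or integrating in $t$ only changes $\varphi$ and multiplies by $h^{\mp1}$. So, modulo a smooth function,

$$\operatorname{Tr}\cos t\Lambda=\partial_t^{m+1}\sum_j v_j,\qquad v_j=O(2^{-j}),\quad v_j''=O(2^j)\quad\text{on }I.$$

These bounds put $\sum v_j$ in the Zygmund class $C^1_*$. Hence $\operatorname{Tr}\cos t\Lambda$ is locally in $C_*^{-m}$ on $I$. Likewise, a bound $O(h^\infty)$ gives smoothness.

Part 1 now follows from (2). Since the trace is even, it remains to prove that for $T>0$, uniformly for $t$ near $T$,

$$\operatorname{Tr}U(t)=\begin{cases}O(h^\infty)&\text{if }T\notin\mathrm{DIF}\quad(\text{case D}),\\ O(h^{-1})&\text{if }T\notin\mathrm{GEO}\quad(\text{case G}).\end{cases}\tag{3}$$

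**Locality.** Fourier inversion gives

$$U(t)=\frac1{\pi h}\int\hat\varphi\Big(\frac{t-\tau}h\Big)\cos(\tau\Lambda)\,d\tau.$$

Modulo $O(h^\infty)$, only $\tau$ near $t$ contribute. The operator $\cos\tau\Lambda$ has unit propagation speed, by the usual energy estimate. So, modulo $O(h^\infty)$, $U(t)$ moves supports by at most $|t|+\epsilon$, for any fixed $\epsilon>0$, and depends only on the metric within that distance. We call this *locality*.

## 3. The global argument

Let $Z$ be $S^*X^\circ$ with one point added for each tip. The basic neighbourhoods of a tip are the sets $\{x<\epsilon\}$. Then $Z$ is compact and metrizable. We call points of $S^*X^\circ$ *interior*, and write $\mathrm{in}(r,y)$ and $\mathrm{out}(r,y)$ for the covectors $-dx$ and $dx$ at $(r,y)$.

A *cutoff* is an $h$-independent operator $B=B_0+\chi$. Here $B_0$ is a classical pseudodifferential operator of order $0$ with compactly supported kernel in $X^\circ\times X^\circ$, and $\chi$ is a smooth function, locally constant near $\partial X$. The microsupport $\operatorname{WF}'B\subset Z$ is the usual one, together with the tips at which $\chi\neq0$.

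Every open cover of $Z$ has a subordinate partition $1=\sum B_i$ into cutoffs. A cutoff with empty microsupport is smoothing, and its products with $U(t)$ are $O(h^\infty)$. We discard such terms without comment.

We treat the two cases of (3) together. Call a family of operators *negligible* if its trace norm is $O(h^\infty)$ in case D, or $O(h^{-1})$ in case G.

**Definition.** For $z,z'\in Z$, write $z\xrightarrow{t}z'$ *unless* there are neighbourhoods $O,O',I$ of $z,z',t$ with the following property: $B'U_\varphi(\tau)B$ is negligible, uniformly for $\tau\in I$, for every $\varphi$ and all cutoffs with $\operatorname{WF}'B\subset O$ and $\operatorname{WF}'B'\subset O'$.

This relation obeys four rules.

- **R1.** If $z\xrightarrow{s+t}z'$, then $z\xrightarrow{s}z''\xrightarrow{t}z'$ for some $z''\in Z$.
- **R2.** Let $z\xrightarrow{t}z'$ with $t\ge0$. If $z$ is interior and its geodesic meets no tip before time $t$, then $z'$ is the position of that geodesic at time $t$ (possibly a tip). The same holds backwards from $z'$.
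- **R3.** There is $t_0>0$ such that $o\xrightarrow{t}o'$ fails for all tips $o,o'$ and all $0<t\le t_0$.
- **R4** (case G only)**.** If $y,y'\in Y$ are not joined by a geodesic of length $\pi$, then $\mathrm{in}(\epsilon,y)\xrightarrow{2\epsilon}\mathrm{out}(\epsilon,y')$ fails for all small $\epsilon>0$.

R3 and R4 are proved in Sections 5 and 6.

*Proof of R1.* Suppose there is no such $z''$. By compactness, there is a partition $1=\sum B_i$ such that each term of

$$B'U_\varphi(\tau+s)B=\sum_i B'U_{\tilde\varphi}(\tau)B_iU_\varphi(s)B$$

has a negligible factor $B'U_{\tilde\varphi}(\tau)B_i$ or $B_iU_\varphi(s)B$, whenever $\tau$ is near $t$ and $B,B'$ are microsupported near $z,z'$. The remaining factors are bounded. ∎

*Proof of R2.* By locality, $z\xrightarrow{t}z'$ forces the base points to be within distance $t$. If $t$ is less than the distance from $z$ to the tips, locality lets us replace $X$ by a closed manifold, and R2 is Hörmander's theorem. R1 extends this to any geodesic segment in $X^\circ$.

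If the geodesic reaches a tip exactly at time $t$, then R1 gives $\mathrm{in}(\epsilon,y)\xrightarrow{\epsilon}z'$ for all small $\epsilon$. So $z'$ is that tip. The backward statement follows in the same way after taking adjoints. ∎

**Lemma 1.** *If $z$ is interior, $t\ge0$ and $z\xrightarrow{t}z'$, then a diffractive geodesic of length $t$ runs from $z$ to $z'$. In case G it can be taken geometric.*

*Proof.* First let $o$ be a tip, and suppose $o\xrightarrow{r}z''$ with $0<r\le t_0$. By R3, $z''$ is interior. If its backward geodesic reached a tip $o'$ at a time $r'<r$, then R1 and R2 would give $o\xrightarrow{r-r'}o'$, contrary to R3. So R2 applies, and $z''=\mathrm{out}(r,y')$ for some ray $y'$ at $o$.

Now follow the geodesic from $z$. If it meets no tip before time $t$, apply R2. Otherwise it reaches a tip $o$ along a ray $y$ at a time $s<t$. With $r=\min(t_0,t-s)$, R1, R2 and the previous paragraph give

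$$z\xrightarrow{s+r}\mathrm{out}(r,y')\xrightarrow{t-s-r}z'$$

for some ray $y'$ at $o$. Split the first arrow at the times $s\pm\epsilon$, using R1. By R2,

$$\mathrm{in}(\epsilon,y)\xrightarrow{2\epsilon}\mathrm{out}(\epsilon,y')\quad\text{for all small }\epsilon.$$

In case G, R4 shows that this passage is geometric. Now repeat from $\mathrm{out}(r,y')$. Each repetition either exhausts the remaining time or reduces it by at least $t_0$. ∎

**Proof of (3).** We claim that for $\rho,\rho'\in C_c^\infty(X^\circ)$ and $0\le s<T$, the trace

$$\operatorname{Tr}\big(\rho\, U_{\tilde\varphi}(s)\,\rho'\,U_\varphi(t-s)\big)\tag{4}$$

obeys the bound in (3).

By Lemma 1 and the hypothesis on $T$, no interior points satisfy $z\xrightarrow{T-s}z'\xrightarrow{s}z$. Write $\rho=\sum B_i$ and $\rho'=\sum B_j'$ with small microsupports. Choose cutoffs $\tilde B_i,\tilde B_j'$ with slightly larger microsupports, microlocally equal to $1$ on those of $B_i,B_j'$. Modulo $O(h^\infty)$, (4) equals

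$$\sum_{i,j}\operatorname{Tr}\Big(\big[\tilde B_iU_{\tilde\varphi}(s)B_j'\big]\big[\tilde B_j'U_\varphi(t-s)B_i\big]\Big).$$

Apply the Lebesgue number lemma on the compact set $\operatorname{WF}'\rho\times\operatorname{WF}'\rho'$. It shows that, if the microsupports are small enough, one bracket in each term is negligible for $t$ near $T$. This proves the claim.

Taking $s=0$ and $\rho'=1$ near $\operatorname{supp}\rho$, we see by locality that $\operatorname{Tr}(\rho U_\varphi(t))$ obeys the same bound.

Now fix $0<s<\min(T,t_0)$. By R3 there is a function $\chi$, equal to $1$ near all tips, such that $\chi U_{\tilde\varphi}(s)\chi$ is negligible. Put $\rho=1-\chi$. Expanding $\chi=1-\rho$ and using cyclicity gives

$$\operatorname{Tr}U_\varphi(t)=\operatorname{Tr}\big(\chi U_{\tilde\varphi}(s)\chi U_\varphi(t-s)\big)+2\operatorname{Tr}\big(\rho U_\varphi(t)\big)-\operatorname{Tr}\big(\rho U_{\tilde\varphi}(s)\rho U_\varphi(t-s)\big).$$

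All three terms obey the bound in (3). ∎

## 4. The model cone and two lemmas

It remains to prove R3 and R4. Both rest on the following lemma.

**Lemma 2 (non-stationary phase).** *Let $a(\theta)$ and $\Phi(\theta)$ be norm-smooth families of bounded operators on a Hilbert space, with $\theta$ in a bounded open interval. Assume that $a$ has compact support, $\Phi$ is self-adjoint, and $\Phi'\ge c>0$. Then for $N\ge1$ and $0<h\le1$,*

$$\Big\|\int a(\theta)e^{-i\Phi(\theta)/h}\,d\theta\Big\|\le C_Nh^N.$$

*The constant depends only on $N$, $c$, the interval, and bounds for $a,\dots,a^{(N+1)}$ and $\Phi',\dots,\Phi^{(N+1)}$.*

*Proof.* Put $a_r=\sum_{j\le N}(-ir)^ja^{(j)}/j!$, and define $\Phi_r$ likewise. With $L=\partial_r+i\partial_\theta$, both $La_r$ and $L\Phi_r$ are $O(r^N)$.

For some $r_0>0$ we have $\operatorname{Im}\Phi_r\le-cr/2$ when $0\le r\le r_0$. Hence $\|e^{-is\Phi_r/h}\|\le e^{-scr/2h}$ for $s\ge0$. Let $I(r)=\int a_re^{-i\Phi_r/h}\,d\theta$. Duhamel's formula gives

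$$I'(r)=\int L\big(a_re^{-i\Phi_r/h}\big)\,d\theta=O\big(h^{-1}r^Ne^{-cr/2h}\big).$$

Integrate over $[0,r_0]$ and use $I(r_0)=O(e^{-cr_0/2h})$. ∎

**The model.** Fix $\chi_0\in C_c^\infty([0,2);[0,1])$ equal to $1$ on $[0,1]$, and let $\delta$ be small. By locality, for $|t|\le t_0:=\delta/2$ and cutoffs near a tip, we may replace $X$ by $(0,\infty)\times Y$ with the metric

$$dx^2+x^2\tilde k(x),\qquad \tilde k(x)=k\big(x\chi_0(x/\delta)\big).$$

In Sections 4–6, $\Delta$, $\Lambda$ and $U$ refer to this cone.

Write the volume form as $x^{n-1}m\,dx\,dy$, where $dy$ is the volume form of $k(0)$. Multiplication by $x^{n/2}m^{1/2}$ identifies $L^2$ with $L^2(x^{-1}dx\,dy)$. On this space define the commuting self-adjoint operators

$$A=-ix\partial_x,\qquad \nu=\sqrt{\Delta_{k(0)}+(n-2)^2/4}.$$

A direct computation gives

$$\Delta=\Delta_0+V,\qquad \Delta_0=x^{-1}(A^2+\nu^2)x^{-1},\qquad V=x^{-1}Q(x).$$

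Here $Q(x)$ is a family of second order differential operators on $Y$, smooth up to $x=0$ and zero for $x\ge2\delta$. We take the Friedrichs extension of $\Delta_0$.

The group $e^{i\theta A}$ acts by dilations, and

$$e^{-i\theta A}\Delta e^{i\theta A}=e^{2\theta}\Delta_\theta,\qquad \Delta_\theta=\Delta_0+V_\theta,\qquad V_\theta=x^{-1}e^{-\theta}Q(e^{-\theta}x).\tag{5}$$

**Form bounds.** For $u\in C_c^\infty$,

$$\langle\Delta_0u,u\rangle=\|Ax^{-1}u\|^2+\|\nu x^{-1}u\|^2,\qquad \|x^{-1/2}u\|^2\le2\|u\|\,\|Ax^{-1}u\|.\tag{6}$$

The inequality follows from $\int|v|^2dx=-2\operatorname{Re}\int x\bar v\,\partial_xv\,dx$ with $v=u/x$.

Put $\|u\|_h^2=\langle(1+h^2\Delta_0)u,u\rangle$, and let $\|\cdot\|_{\rm form}$ be the norm of a sesquilinear form with respect to $\|\cdot\|_h$.

The principal symbol of $x^2V_\theta$ is $|\eta|^2_{\tilde k(e^{-\theta}x)}-|\eta|^2_{k(0)}$. It and each of its $\theta$-derivatives are $O(\delta)|\eta|^2$. Write $V_\theta$ in divergence form on $Y$. By (6), the second order part of $h^2V_\theta$ has form norm $O(\delta)$, and the lower order parts have form norm $O(h)$. The same applies to the derivatives, so

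$$\|\partial_\theta^j\,h^2V_\theta\|_{\rm form}\le C_j\delta+C_{j,\delta}h\qquad(j\ge0,\ |\theta|\le\tfrac14).\tag{7}$$

For small $\delta$ and $h$, it follows that $\Delta_\theta$ and $\Delta_0$ have the same form domain, and that $1+h^2\Delta_\theta\ge\frac12(1+h^2\Delta_0)$.

**Lemma 3.** *Let $P(\theta)\ge0$ be self-adjoint operators with the form domain of $\Delta_0$, smooth in $\theta$ as forms, with $1+P\ge\frac14(1+h^2\Delta_0)$. Let $j\ge1$, and suppose $\|\partial_\theta^iP\|_{\rm form}\le M$ for $1\le i\le j$. If $f\in C^\infty(\mathbb R)$ is constant near $+\infty$, then*

$$\|\partial_\theta^jf(P)\|\le C_{f,j}(M+M^j).$$

*Proof.* The operator $S=(1+P)^{-1}$ maps the dual of the form domain to the form domain with norm at most $4$, and $S'=-SP'S$. This gives the bound for $S$.

Up to an additive constant, $f(P)=f_1(S)=\frac1{2\pi}\int\hat f_1(\tau)e^{i\tau S}d\tau$ with $f_1\in C_c^\infty(\mathbb R)$. Differentiate using Duhamel's formula. ∎

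Fix a smooth function $F\ge\frac14$, constant near $+\infty$, with $F(p)=\sqrt p$ on $[\frac19,9]$. By (7) and Lemma 3, we can fix $\delta$ so small that, for small $h$,

$$\partial_\theta\big(e^\theta F(h^2\Delta_\theta)\big)\ge\tfrac18\qquad(|\theta|\le\tfrac14).\tag{8}$$

## 5. Waves leave the tip: proof of R3

For distinct tips, R3 follows from locality. For a single tip, fix $0<t_1<t_2$. We show that $\chi U(t)\chi=O(h^\infty)$ uniformly on $[t_1,t_2]$, if $\chi(x)$ is a real cutoff supported in $\{x<\epsilon\}$ and $\epsilon$ is small. The idea is that $hA$ is small near the tip but increases at a definite rate.

For a bounded operator $K$, put $K(\theta)=e^{-i\theta A}Ke^{i\theta A}$. Choose a Schwartz function $\kappa$ with $\hat\kappa=1$ near $[-1,1]$ and $\operatorname{supp}\hat\kappa\subset(-2,2)$. For $D>0$ set

$$K_D=\int D\,\kappa(D\theta)K(\theta)\,d\theta.$$

In the spectral representation of $A$, this multiplies the kernel $K(\sigma,\sigma')$ by $\hat\kappa((\sigma-\sigma')/D)$. Let $E_r=\mathbf 1(|hA|>r)$.

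**Step 1: the propagator changes $hA$.** Take $K=U(t)$ and $D=t_1/(32h)$. By (5), for $|\theta|\le\frac14$,

$$K(\theta)=\varphi\big(e^\theta h\sqrt{\Delta_\theta}\big)\exp\big(-ite^\theta F(h^2\Delta_\theta)/h\big).$$

In the integral defining $K_D$, we may insert a smooth cutoff to $|\theta|<\frac14$ at a cost $O(h^\infty)$. Write $D\kappa(D\theta)=\frac1{2\pi}\int\hat\kappa(\omega/D)e^{i\omega\theta}d\omega$.

For each $|\omega|\le2D$, the $\theta$-integral has phase $\Phi=te^\theta F(h^2\Delta_\theta)-h\omega\theta$. By (8), $\Phi'\ge t_1/16$. Lemma 3 bounds the derivatives of the phase and the amplitude, so Lemma 2 gives $K_D=O(h^\infty)$.

The kernels of $K$ and $K_D$ agree for $|\sigma-\sigma'|\le D$. Therefore

$$(1-E_r)U(t)(1-E_r)=O(h^\infty)\qquad\text{for }r\le t_1/64.$$

**Step 2: $hA$ is small near the tip.** Put $S=\tilde\varphi(h\Lambda)\chi$. We claim that $E_{10\epsilon}S=O(h^\infty)$.

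This time take $K=\chi_1\varphi_1(h\Lambda)$. Here $\chi_1\in C_c^\infty([0,\epsilon))$ and $\varphi_1\in C_c^\infty((\frac12,2))$ take values in $[0,1]$, and equal $1$ near the supports of $\chi$ and $\tilde\varphi$. This operator has three properties.

- By locality, $S=KS+O(h^\infty)$.
- By (6) and the identity $A=xAx^{-1}-i$, we have $\|hAK\|\le4\epsilon$ for small $h$. So $\|E_rK\|\le\frac12$ for $r\ge8\epsilon$.
- By Lemma 3, all derivatives of $K(\theta)$ are bounded for $|\theta|\le\frac14$. The moments of $\kappa$ of positive order vanish, so Taylor's formula gives $K=K_D+O(h^\infty)$ for $D=h^{-1/2}$. Hence $E_{r+2\sqrt h}K(1-E_r)=O(h^\infty)$, uniformly in $r$.

Together they give

$$\|E_{r+2\sqrt h}\,S\|\le\tfrac12\|E_rS\|+O(h^\infty)\qquad(r\ge8\epsilon).$$

Iterating $\lfloor\epsilon/\sqrt h\rfloor$ times proves the claim.

Finally, $\chi U(t)\chi=S^*U(t)S$. If $10\epsilon\le t_1/64$, the two steps show that this is $O(h^\infty)$. ∎

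## 6. Large angular momenta turn by $\pi$: proof of R4

Fix $y,y'\in Y$ not joined by a geodesic of length $\pi$. Let $\mu\in(0,1]$ be a second semiclassical parameter, and fix $\psi\in C_c^\infty((\frac12,2))$ generating a dyadic partition of unity. For $\beta,\beta'\in C^\infty(Y)$ and $R\ge1$, put

$$\Pi_-=\mathbf 1(\mu A\le-R)\,\beta\,\psi(\mu\nu),\qquad \Pi_+=\mathbf 1(\mu A\ge R)\,\beta'.$$

Thus $\Pi_-$ selects incoming waves of angular momentum about $1/\mu$, and $\Pi_+$ selects outgoing waves.

**Proposition 4.** *There are $\beta,\beta'$ equal to $1$ near $y,y'$, and constants $R\ge1$ and $t_*>0$, such that for every $\varphi$,*

$$\Pi_+^*U(t)\Pi_-=O(\mu^\infty)$$

*uniformly for $|t|\le t_*$ and $h\le\mu\le1$.*

*Proof.* We construct an operator $G$ that commutes with $\Delta_0$ and separates $\Pi_-$ from $\Pi_+$. Classically, $G$ depends only on the position and momentum in $Y$ of a ray at its closest approach to the tip.

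**Step 1: the Hankel transform.** Put $q=(\nu+1+i\sigma)/2$ and

$$w(\sigma,\nu)=2^{-i\sigma}\,\frac{\Gamma((\nu+1-i\sigma)/2)}{\Gamma((\nu+1+i\sigma)/2)}.$$

For real $\sigma$ we have $w=e^{-i\Theta}$, with $\Theta=\sigma\log2+2\operatorname{Im}\log\Gamma(q)$.

The function $w$ is the Mellin transform of $xJ_\nu(x)$. So the unitary operator $W=w(A,\nu)$ is the Hankel transform composed with $x\mapsto1/x$. The classical diagonalization of the Friedrichs Bessel operators (see [CT] or [BDG]) then reads

$$\Delta_0=Wx^{-2}W^*.\tag{9}$$

For $\operatorname{Re}q\ge\frac14$ we have $(\Gamma'/\Gamma)(q)=\log q+O(|q|^{-1})$, and the $j$-th derivative of $\Gamma'/\Gamma$ is $O(|q|^{-j})$ for $j\ge1$. Hence, uniformly in $\sigma\in\mathbb R$,

$$\partial_\nu\Theta=\arg q+O(|q|^{-1}),\qquad \partial_\nu^{j+1}\Theta=O((1+\nu)^{-j}).\tag{10}$$

Let $\Psi_\mu$ denote the bounded families of compactly microlocalized semiclassical pseudodifferential operators on $Y$, with parameter $\mu$.

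Restrict $\mu\nu$ to a fixed compact subinterval of $(0,\infty)$. By (10), $w(\sigma,\nu)$ is then a unimodular constant times $e^{-if(\mu\nu)/\mu}$. Here $f$ is real, $f'(\mu\nu)=\partial_\nu\Theta$, and $f$ stays in a bounded subset of $C_c^\infty((0,\infty))$ as $\sigma$ and $\mu$ vary.

Egorov's theorem therefore applies uniformly in $\sigma$. Away from the zero section, conjugation by $w$ or $w^*$ preserves $\Psi_\mu$. Moreover, $w^*$ moves microsupports by the unit speed geodesic flow $\mathcal F^s$ of $Y$, for the time $s=-\partial_\nu\Theta$. When $\pm\mu\sigma\ge R$, this time is $\mp\pi/2+O(1/R)$.

**Step 2: the operator $G$.** By hypothesis, the sets

$$\mathcal F^{\pi/2}(T_y^*Y\setminus0)\qquad\text{and}\qquad\mathcal F^{-\pi/2}(T_{y'}^*Y\setminus0)$$

are disjoint. Choose a self-adjoint $b\in\Psi_\mu$ whose microsupport avoids the zero section and the second set. Choose it microlocally equal to $1$ near the part of the first set where $\frac12\le|\eta|\le2$. Define

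$$G=WbW^*.$$

Since $b$ commutes with $x$, (9) shows that $G$ commutes with $\Delta_0$. If $R$ is large and $\beta,\beta'$ have small supports, then Step 1, applied for each value $\sigma$ of $A$, gives

$$G\Pi_-=\Pi_-+O(\mu^\infty),\qquad G\Pi_+=O(\mu^\infty).\tag{11}$$

**Step 3: $G$ almost commutes with $\Delta$.** Write $\operatorname{ad}_G=[G,\cdot\,]$. We claim that

$$\|\operatorname{ad}_G^j(h^2V)\|_{\rm form}\le C_j\,\mu^j\,\frac h\mu\qquad(j\ge1,\ h\le\mu).\tag{12}$$

We compute on vectors $u$ such that every $\nu^Nu$ lies in the form domain. These are dense in the form domain, and $G$ preserves them.

The coefficients of $x^{-1/2}(Q(x)-Q(0))$ are Schwartz functions of $\log x$. Fourier inversion in $\log x$ gives

$$V=x^{-1/2}Q(0)\,x^{-1/2}+\int x^{-1/2}Q_\tau\,x^{i\tau}\,d\tau,$$

where the $Q_\tau$ are second order operators on $Y$ whose coefficients decrease rapidly in $\tau$, in every $C^N$ norm. So it suffices to treat one term $x^{-1/2}Q\,x^{-\zeta}$, with $Q$ independent of $x$ and either $\zeta=\frac12$ or $\zeta\in i\mathbb R$. We need constants that grow at most polynomially in $|\zeta|$.

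The function $w(\cdot,\nu)$ is bounded and holomorphic for $-\frac12\le\operatorname{Im}\sigma\le0$. Shifting the Mellin contour gives

$$x^{-\zeta}W=W\,r_\zeta(A,\nu)\,x^{-\zeta},\qquad r_\zeta(\sigma,\nu)=\frac{w(\sigma-i\zeta,\nu)}{w(\sigma,\nu)}.$$

Explicitly,

$$\log r_\zeta=-\zeta\log2-\frac\zeta2\int_0^1\Big[\frac{\Gamma'}{\Gamma}\Big(\bar q-\frac{s\zeta}2\Big)+\frac{\Gamma'}{\Gamma}\Big(q+\frac{s\zeta}2\Big)\Big]ds.$$

Both arguments have real part at least $(1+\nu)/4$, and $|r_\zeta|=1$ for imaginary $\zeta$. The bounds on $\Gamma'/\Gamma$ thus give, uniformly in $\sigma$,

$$|\partial_\nu^ir_\zeta|\le C_i(1+|\zeta|)^i(1+\nu)^{-\operatorname{Re}\zeta-i}\qquad(i\ge0).\tag{13}$$

Since $b$ commutes with powers of $x$,

$$W^*\operatorname{ad}_G^j\big(x^{-1/2}Qx^{-\zeta}\big)W=x^{-1/2}\,(\operatorname{ad}_b^jM)(A)\,x^{-\zeta},\qquad M(\sigma)=r_{1/2}^*\,w^*Qw\,r_\zeta.$$

Choose $\psi_1\in C_c^\infty((0,\infty))$ with $\psi_1(|\eta|)=1$ near the microsupport of $b$. Every term of $\operatorname{ad}_b^jM$ has a factor $b$ next to $M$. The operators $w$ and $r_\zeta$ commute with functions of $\nu$, and $Q$ is microlocal. So we may replace $M$ by $\psi_1(\mu\nu)M\psi_1(\mu\nu)$, at a cost $O(\mu^\infty)$.

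By (13) and Egorov's theorem, this operator lies in $\mu^{\ell-2}\Psi_\mu$, where $\ell=\frac12+\operatorname{Re}\zeta\le1$. Each commutator with $b$ gains a factor $\mu$, so

$$\operatorname{ad}_b^jM(\sigma)=O(\mu^{j+\ell-2}),$$

uniformly in $\sigma$ and polynomially in $|\zeta|$.

By (9), $\|x^{-s}W^*u\|\le h^{-s}\|u\|_h$ for $0\le s\le1$. The contribution of our term to (12) is therefore

$$O\big(h^{2-\ell}\mu^{j+\ell-2}\big)=O\big(\mu^j(h/\mu)^{2-\ell}\big).$$

Since $2-\ell\ge1$ and $h\le\mu$, this proves (12).

**Step 4: non-stationary phase.** Put $P(\theta)=e^{-i\theta G/\mu}\,h^2\Delta\,e^{i\theta G/\mu}$. The group $e^{i\theta G/\mu}$ commutes with $\Delta_0$, so it preserves $\|\cdot\|_h$. By (12) and Lemma 3, all derivatives of positive order of $F(P(\theta))$ and $\varphi(\sqrt{P(\theta)})$ are $O(h/\mu)$.

By (11) and Duhamel's formula, for $|\theta|\le1$,

$$e^{i\theta G/\mu}\Pi_-=e^{i\theta/\mu}\Pi_-+O(\mu^\infty),\qquad e^{i\theta G/\mu}\Pi_+=\Pi_++O(\mu^\infty).$$

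Consequently

$$\Pi_+^*U(t)\Pi_-=\Pi_+^*\,\varphi\big(\sqrt{P(\theta)}\big)\,e^{-i\Phi(\theta)/\mu}\,\Pi_-+O(\mu^\infty),\qquad\Phi(\theta)=\theta+t\,\frac\mu h\,F(P(\theta)).$$

The derivatives of $\Phi$ are bounded, and $\Phi'\ge1-C|t|\ge\frac12$ for $|t|\le t_*:=1/(2C)$. Average over $\theta$ against a bump function of integral $1$, and apply Lemma 2 with parameter $\mu$. ∎

**Proof of R4.** We sum Proposition 4 over dyadic angular momenta. Let $0<\epsilon<\frac14\min(1,\delta,t_*)$ and let $t$ be near $2\epsilon$. Choose

- $\alpha\in C_c^\infty((-\infty,-\epsilon/4))$, equal to $1$ near $[-2\epsilon,-\epsilon/2]$;
- $\rho\in C_c^\infty((0,\infty))$, equal to $1$ near $\epsilon$;
- $\gamma\in C_c^\infty([0,\epsilon/(8R)))$, equal to $1$ near $0$.

Define

$$C_-=\alpha(hA)\rho(x)\otimes\beta\,\gamma(h\nu),\qquad C_+=\alpha(-hA)\rho(x)\otimes\beta'\,\gamma(h\nu).$$

Let $B$ be a cutoff with sufficiently small support and microsupport near $\mathrm{in}(\epsilon,y)$. By locality and the functional calculus on a closed manifold, $\tilde\varphi(h\Lambda)B$ is a compactly supported semiclassical pseudodifferential operator, modulo $O(h^\infty)$. On its microsupport, $C_-$ is microlocally the identity. The same holds for $\tilde\varphi(h\Lambda)B'^*$ and $C_+$, with $B'$ near $\mathrm{out}(\epsilon,y')$. Thus

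$$B'U(t)B=B'\tilde\varphi(h\Lambda)\;C_+^*U(t)C_-\;\tilde\varphi(h\Lambda)B+O(h^\infty).$$

It suffices to show that $\|C_+^*U(t)C_-\|_1=O(h^{-1})$.

In the variable $\log x$, the operator $\alpha(hA)\rho(x)$ is a one-dimensional semiclassical operator with compactly supported smooth symbol. Its trace norm is $O(h^{-1})$. On $Y$, the projection $\mathbf 1(\mu\nu\le2)$ has rank $O(\mu^{1-n})$.

To the right of $C_-$ insert $1=\psi_0(\nu)+\sum_\mu\psi(\mu\nu)$, where $\mu=1,\frac12,\frac14,\dots$ and $\psi_0$ has compact support. The term with $\psi_0$ has trace norm $O(h^{-1})$.

The term with index $\mu$ vanishes unless $R/\mu\le\epsilon/(4h)$, because of the support of $\gamma$. When this inequality holds we have $h\le\mu$, and the support of $\alpha$ gives

$$C_-\psi(\mu\nu)=\Pi_-\big[\alpha(hA)\rho\otimes\mathbf 1(\mu\nu\le2)\gamma(h\nu)\big],\qquad C_+=\Pi_+\big[\alpha(-hA)\rho\otimes\gamma(h\nu)\big].$$

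By Proposition 4, $\Pi_+^*U(t)\Pi_-=O(\mu^n)$. Therefore

$$\|C_+^*U(t)C_-\|_1\le Ch^{-1}\Big(1+\sum_\mu\mu^n\,\mu^{1-n}\Big)=O(h^{-1}).$$

This proves R4 and completes the proof of the Theorem. ∎

## 7. The exponent $-1$ is optimal

Fix an irrational $a>0$. Give $[0,\pi]\times(\mathbb R/2\pi\mathbb Z)$ the metric $dx^2+a^2\sin^2x\,dy^2$, and let $X$ be its quotient by $(x,y)\mapsto(\pi-x,y+\pi)$. This surface has one tip.

We first check that $\pi\notin\mathrm{GEO}$. As on the round sphere, $ay$ changes by $\pm\pi$ in time $\pi$ along any geodesic that misses the tip. It also changes by $\pm\pi$ in a geometric passage through the tip. Closing up at time $\pi$ would require a change in $\pi a\mathbb Z$, which is impossible.

Separation of variables gives the eigenvalues $\ell(\ell+1)$, where $\ell=j+|m|/a$, $j\in\mathbb Z_{\ge0}$, $m\in\mathbb Z$, and $j+m$ is even. For $\operatorname{Im}t<0$,

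$$\sum e^{-it(\ell+1/2)}=\frac{i\tan(t/2a)}{4\cos(t/2)}-\frac{\cot(t/2a)}{4\sin(t/2)}.$$

This has a simple pole at $t=\pi$. Since $\sqrt{\ell(\ell+1)}-(\ell+\frac12)$ has an expansion in negative powers of $\ell+\frac12$, passing to the true frequencies adds only milder singularities. So the leading singularity of $\operatorname{Tr}\cos t\Lambda$ at $\pi$ is a nonzero multiple of the Dirac mass, which is not in $C_*^s$ for any $s>-1$.
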